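# The exact strength of the Nielsen–Schreier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove constructively that every finite-index subgroup of every free group is free, with no decidability assumption on the generators. The same holds for free ∞-groups on arbitrary types. We also prove constructively that a subgroup of a free group $F$ has a transversal if and only if its preimage in $F*\mathbb Z$ is free. This determines the strength of the Nielsen–Schreier theorem for each fixed generating set and, under excluded middle, for each fixed index. The case of index $\mathbb N$ is equivalent to excluded middle plus countable choice. Finally, we show that "every subgroup of a free abelian group is free abelian" is equivalent to the axiom of choice.

## 1. Introduction

Write $F(A)$ for the free group on a set $A$. A subgroup $H$ has *index $V$* if its set of right cosets is in bijection with $V$. A *transversal* is a function choosing an element of each coset. We consider the following statements.

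- $\mathsf{NS}$: every subgroup of a free group is free.
- $\mathsf{NS}_V$: every subgroup of index $V$ in a free group is free.
- $\mathsf{AC}_V$: every $V$-indexed family of inhabited sets has a choice function.
- $\mathsf{AC}$: $\mathsf{AC}_V$ holds for every set $V$.
- $\mathsf{LEM}$: the law of excluded middle.

**Conventions.** We work in homotopy type theory (HoTT) [13], without $\mathsf{LEM}$ or choice. Sets lie in a fixed universe. The words "exists", "or", "inhabited", "free" and "finite" are propositionally truncated. *Finite* means in bijection with some $\{0,\dots,m-1\}$. Subgroups correspond to the pointed connected covering spaces used in [12, §2]. Apart from Theorem A(2) and Remark 4, all arguments concern sets and can also be read in ZF. Recall that $\mathsf{AC}$ implies $\mathsf{LEM}$ [3], [13, §10.1].

### Previous results

Swan [12, Theorems 5.4 and 5.5] proved two theorems in HoTT:

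- If $A$ has **decidable equality**, every finite-index subgroup of $F(A)$ is free. If $A$ is finite, the usual index formula holds.
- $\mathsf{AC}$ implies $\mathsf{NS}$.

He also showed that $\mathsf{LEM}$ does not imply $\mathsf{NS}$, by adapting a model of Läuchli [9].

Over ZF, Howard [5] proved that $\mathsf{NS}$ implies choice for families of finite sets; see also Kleppmann [8]. Niemiro [10] recently proved that $\mathsf{NS}$ is equivalent to $\mathsf{AC}$ over ZF. For a surjection $Y\to X$ he uses a basis of the kernel of a map $F(Y\sqcup\{t\})\to\mathbb Z[X]$, together with his theorem that abelian cohomology detects $\mathsf{AC}_X$. Thus his argument gives $\mathsf{NS}_{\mathbb Z[X]}\Rightarrow\mathsf{AC}_X$ over ZF.

For modules, Blass [1] proved that $\mathsf{AC}$ is equivalent to the projectivity of all free abelian groups. Guo [4] proved that over ZF it is equivalent to the existence of bases for all vector spaces over any one field.

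### Results

For $a\in A$, let $\bigvee^m(A,a)$ consist of $m$ copies of $A$ with their copies of $a$ identified. For any type $A$, let $R(A)$ be the higher inductive type with one point, $\mathrm{base}$, and a loop for each element of $A$. This is the classifying type of the free ∞-group on $A$, written $BF_A^\infty$ in [12].

**Theorem A (finite index).**

1. For every set $A$, every subgroup $H\le F(A)$ of finite index $m$ is free. If $m\ge2$, then $A$ is inhabited and, for every $a\in A$,
$$H\cong F\big(\textstyle\bigvee^m(A,a)\big).$$
2. Let $A$ be any type, and let $E$ be the total space of a connected covering of $R(A)$ with $m\geq 2$ sheets. Then $A$ is inhabited and, for every $a:A$, there exists an equivalence $E\simeq R(\bigvee^m(A,a))$.

Let $\rho:F(A+\{t\})\to F(A)$ be the retraction killing $t$. For $H\le F(A)$ put $H^+=\rho^{-1}(H)$. It has the same index as $H$.

**Theorem B (transversal criterion).** Let $A$ be any set and let $H\le F(A)$ be any subgroup, with coset set $V$. The following are equivalent.

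1. $H$ has a transversal.
2. $H^+\cong F\big((V\times A)+1\big)$.
3. $H^+$ is free.
4. $H^+$ is a retract of a free group.

**Theorem C (exact strength).**

1. Assume $\mathsf{LEM}$. For every inhabited set $V$, $\mathsf{NS}_V$ is equivalent to $\mathsf{AC}_V$.
2. $\mathsf{NS}_{\mathbb N}$ is equivalent to $\mathsf{LEM}+\mathsf{AC}_{\mathbb N}$.
3. Let $A$ be an inhabited set, and let $A^*$ be the set of finite lists in $A$. Every subgroup of $F(A)$ is free if and only if every surjection from $A^*$ onto a set has a section.
4. $\mathsf{NS}$ is equivalent to $\mathsf{AC}$.

For example, ZF proves that the set of finite lists of reals is in bijection with $\mathbb R$. So over ZF, every subgroup of $F(\mathbb R)$ is free if and only if every partition of $\mathbb R$ has a set of representatives.

**Theorem D (the abelian theorem).**

1. $\mathsf{AC}$ is equivalent to the statement that every subgroup of a free abelian group is free abelian.
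2. Work in ZF, and fix a principal ideal domain $\Lambda$ that is not a field. Then $\mathsf{AC}$ is equivalent to the statement that every submodule of a free $\Lambda$-module is free.

**What is new.** Theorem A removes the decidability hypothesis from Swan's theorem and the finiteness hypothesis from his index formula. It also extends both to ∞-groups. It is sharp: passing to finitely enumerable index, or to index $\mathbb N$, already implies $\mathsf{LEM}$ (Lemmas 6 and 7).

Over ZF, Theorem C(4) is Niemiro's theorem, and $\mathsf{NS}_{\mathbb N}\Rightarrow\mathsf{AC}_{\mathbb N}$ follows from his argument. Theorems B and C refine his global equivalence to equivalences for each subgroup, each index and each generating set. Only C(1) assumes excluded middle. To my knowledge these refinements, and Theorems A and D, are new. The case of fields in D(2) is not settled here.

Conjugates of an auxiliary letter $t$ also appear in [10]. The main new tool is Lemma 5, which produces actual coset representatives without using reduced words.

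## 2. Cocycles

This section is a constructive form of the Reidemeister–Schreier method, close to the wreath product approach of Ribes and Steinberg [11].

We use only the universal property of $F(A)$ and the fact that each element is represented by some word. By the Yoneda lemma, to prove $H\cong F(B)$ it suffices to give bijections $\operatorname{Hom}(H,L)\cong L^B$ natural in the group $L$.

Let $F(A)$ act on the right on a set $V$. A *cocycle* with values in $L$ is a map $c:V\times F(A)\to L$ such that
$$c(v,gh)=c(v,g)\,c(vg,h).$$

**Lemma 1.** Every map $\ell:V\times A\to L$ extends uniquely to a cocycle.

*Proof.* Let $a\in A$ act on $L\times V$ by the permutation $(l,v)\mapsto(l\,\ell(v,a),va)$. The resulting action of $F(A)$ lifts the action on $V$ and commutes with left multiplication by $L$. It therefore has the form $(l,v)g=(l\,c(v,g),vg)$, and $c$ is a cocycle.

Every cocycle satisfies $c(v,1)=1$ and $c(v,a^{-1})=c(va^{-1},a)^{-1}$. Uniqueness follows by induction on words. ∎

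Now let the action be transitive, and let $H$ be the stabilizer of $v_0\in V$. A transversal is a map $s:V\to F(A)$ with $v_0s(v)=v$. Suppose one is given. Replacing $s(v)$ by $s(v_0)^{-1}s(v)$, we may assume $s(v_0)=1$. Put
$$L^V_*=\{u:V\to L\mid u(v_0)=1\}.$$

A cocycle $c$ determines $\varphi\in\operatorname{Hom}(H,L)$ and $u\in L^V_*$ by
$$\varphi(h)=c(v_0,h),\qquad u(v)=c(v_0,s(v)).$$
Applying $c(v_0,-)$ to the identity $s(v)g=\big(s(v)g\,s(vg)^{-1}\big)s(vg)$ gives
$$c(v,g)=u(v)^{-1}\,\varphi\big(s(v)g\,s(vg)^{-1}\big)\,u(vg).$$
Conversely, for any pair $(\varphi,u)$ this formula defines a cocycle whose associated pair is $(\varphi,u)$. By Lemma 1 we obtain bijections, natural in $L$:
$$L^{V\times A}\cong\operatorname{Hom}(H,L)\times L^V_*,\tag{1}$$
$$\operatorname{Hom}(H,L)\cong\{\ell\in L^{V\times A}\mid c_\ell(v_0,s(v))=1\text{ for all }v\}.\tag{2}$$
Here $c_\ell$ is the cocycle extending $\ell$.

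**Lemma 2.** Suppose that $V$ has decidable equality. Suppose we are given $d:V\to\mathbb N$ and, for each $v\ne v_0$, a signed letter $x_v$ with $d(vx_v)<d(v)$. Put $e_v=(v,a)$ if $x_v=a$, and $e_v=(va^{-1},a)$ if $x_v=a^{-1}$. Then, naturally in $L$,
$$\operatorname{Hom}(H,L)\cong\{\ell\in L^{V\times A}\mid \ell(e_v)=1\text{ for all }v\ne v_0\}.$$
In particular, if $\mathsf{LEM}$ holds, then $H$ is free.

*Proof.* Define a transversal by recursion on $d$, setting $s(v_0)=1$ and $s(v)=s(vx_v)x_v^{-1}$. The function $u(v)=c_\ell(v_0,s(v))$ satisfies
$$u(vx_v)=u(v)\,c_\ell(v,x_v)=u(v)\,\ell(e_v)^{\pm1}.$$
By induction on $d$, the function $u$ is identically $1$ exactly when every $\ell(e_v)$ is $1$. Now apply (2).

Under $\mathsf{LEM}$, the set in the statement is naturally $L^B$, where $B$ is the complement of $\{e_v\mid v\ne v_0\}$ in $V\times A$. ∎

## 3. Proof of Theorem A

The last step of Lemma 2 takes the complement of a spanning tree. Swan uses decidable equality of $A$ to make this step. We avoid the step by arranging that every tree edge points towards the root.

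**Lemma 3.** Let $F(A)$ act transitively on a finite set $V$ with $m$ elements, and let $v_0\in V$. There exist an enumeration $v_0,\dots,v_{m-1}$ of $V$ and elements $a_1,\dots,a_{m-1}\in A$ such that
$$v_ja_j\in\{v_0,\dots,v_{j-1}\}\qquad(1\le j<m).$$

*Proof.* Suppose $U=\{v_0,\dots,v_{j-1}\}$ has been constructed, with $j<m$. By transitivity, some word carries $v_0$ outside $U$.

For each generator $a$, the condition $Ua=U$ is decidable, since $V$ is finite. It must therefore fail for some generator $a$ occurring in that word. Then $Ua^{-1}$ and $U$ are different decidable subsets of the same size. Take $v_j\in Ua^{-1}\setminus U$ and $a_j=a$. ∎

**Proof of A(1).** The case $m=1$ is trivial, so let $m\ge2$. Apply Lemma 3 to the coset set. In particular $A$ is inhabited. Lemma 2, with $d(v_j)=j$ and $x_{v_j}=a_j$, identifies $\operatorname{Hom}(H,L)$ with the set of tuples
$$(f_0,\dots,f_{m-1}),\qquad f_j:A\to L,\qquad f_j(a_j)=1\ \text{ for }j\ge1.$$

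Fix $a\in A$. Set $f'_0=f_0$ and
$$f'_j(x)=f_j(x)\,f_j(a)^{-1}f_0(a)\qquad(j\ge1).$$
This is a bijection onto the set of tuples satisfying $f_0'(a)=\dots=f'_{m-1}(a)$. Its inverse is given by $f_0=f'_0$ and $f_j(x)=f'_j(x)f'_j(a_j)^{-1}$ for $j\geq1$.

Tuples that agree at $a$ are exactly the maps $\bigvee^m(A,a)\to L$. All these bijections are natural in $L$, so $H\cong F(\bigvee^m(A,a))$. ∎

When $A$ has $n$ elements, the wedge has $m(n-1)+1$ elements. This is the usual index formula.

**Proof of A(2).** Write $D_+$ for $D+1$, pointed at the new point. We use three standard facts about suspension.

- There is a natural equivalence $R(D)\simeq\Sigma(D_+)$. Indeed, pointed maps from either type to $Z$ correspond to maps $D\to\Omega Z$.
- Suspension preserves wedges and cofibres, because pushouts commute with pushouts.
- The type $\Sigma D$, pointed at its north pole, does not depend on a base point of $D$.

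If $D$ is pointed, then $D+1\simeq S^0\vee D$ as unpointed types. Hence
$$R(D)\simeq S^1\vee\Sigma D.\tag{3}$$

Let $V$ be the fibre of the covering over $\mathrm{base}$. Write $vx$ for the transport of $v$ along the loop indexed by $x:A$. By [12, Lemma 5.1], $E$ is the coequalizer of the maps $V\times A\rightrightarrows V$ sending $(v,x)$ to $v$ and to $vx$.

Transport defines an action of $F(\|A\|_0)$ on $V$. Membership in any given orbit extends to a family of propositions on $E$. Since $E$ is connected, the action is transitive. Apply Lemma 3, and lift the finitely many $a_j$ to $A$. In particular $A$ is inhabited.

Let $J=\{1,\dots,m-1\}$, mapped to $V\times A$ by $j\mapsto(v_j,a_j)$. Let $T$ be the coequalizer of the induced maps $J\rightrightarrows V$. It is built from a point by repeatedly attaching one new vertex along one edge. Hence it is contractible [12, Lemmas 3.3 and 3.4].

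Consider the diagram
$$\begin{array}{ccccc}V&\to&T&\to&E\\ \downarrow&&\downarrow&&\downarrow\\ 1&\to&R(J)&\to&R(V\times A).\end{array}$$
Collapsing all vertices of a graph with edge type $D$ gives $R(D)$. So the left square and the outer rectangle are pushouts, and therefore so is the right square. Its two horizontal maps thus have equivalent cofibres. The upper cofibre is $E$, since $T$ is contractible.

The lower map is the suspension of $J_+\to(V\times A)_+$. The cofibre of the latter map is $A_+\vee\bigvee_{j\in J}(A,a_j)$. Consequently, for any $a:A$,
$$E\simeq R(A)\vee\textstyle\bigvee^{m-1}\Sigma A\simeq S^1\vee\bigvee^m\Sigma A\simeq S^1\vee\Sigma\big(\bigvee^m(A,a)\big)\simeq R\big(\bigvee^m(A,a)\big).$$
The second and fourth equivalences use (3). ∎

**Remark 4.** For ∞-groups, the corresponding freeness statement with countably many sheets is false. The universal cover of $R(S^1)\simeq S^1\vee S^2$ has fibre $\mathbb Z$. It is simply connected and has nontrivial $\pi_2$. On the other hand, any element of $B$ exhibits $S^1$ as a retract of $R(B)$. So if $R(B)$ is simply connected, then $B$ is empty and $R(B)$ is contractible.

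## 4. Proof of Theorem B

**Lemma 5.** Let $K$ be a retract of a free group, and let $\tau:K\to\mathbb Z$ be a homomorphism. There exists a function $r:\tau^{-1}(1)\to K$ such that
$$r(hgh^{-1})=h\,r(g)\qquad\text{whenever }\tau(g)=1\text{ and }\tau(h)=0.$$

The idea is to follow a path through the powers of $g$ in the Cayley graph. It crosses the level $\tau=\frac12$ an odd number of times. We take an alternating product of group elements marking the crossings. Backtracking does not change this product.

*Proof.* First let $K=F(B)$. Put $\mu(x)=1$ if $\tau(x)\le0$, and $\mu(x)=0$ otherwise. Let $K$ act on itself by right multiplication. By Lemma 1 there is a unique cocycle $c:K\times K\to K$ with
$$c(x,b)=x^{\mu(x)-\mu(xb)}\qquad(x\in K,\ b\in B).$$
It has two properties.

**(i)** *If $\tau(h)=0$, then $c(hx,k)=h^{\mu(x)}\,c(x,k)\,h^{-\mu(xk)}$ for all $x,k\in K$.*

Both sides are cocycles in $(x,k)$, so it suffices to check the case $k=b\in B$. Note that $\mu(hx)=\mu(x)$ and $\mu(hxb)=\mu(xb)$.

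- If $\mu(x)=\mu(xb)$, both sides are $1$.
- If $\mu(x)=1$ and $\mu(xb)=0$, both sides are $hx$.
- If $\mu(x)=0$ and $\mu(xb)=1$, both sides are $x^{-1}h^{-1}$.

**(ii)** *For every $k\in K$ there exists $N$ such that $c(x,k)=1$ whenever $|\tau(x)|>N$.*

Write $k=b_1^{\pm1}\cdots b_q^{\pm1}$ and take $N=\sum_i|\tau(b_i)|$. If $|\tau(x)|>N$, then $\mu$ is constant along the path $x,\ xb_1^{\pm1},\ \dots,\ xk$. Every factor in the cocycle expansion of $c(x,k)$ is then $1$.

For $\tau(g)=1$ and $n\ge1$, put $r_n(g)=c(g^{-n},g^{2n})$. The cocycle identity gives
$$r_{n+1}(g)=c(g^{-n-1},g)\;r_n(g)\;c(g^n,g).$$
By (ii), the sequence $r_n(g)$ is eventually constant. Let $r(g)$ be its eventual value. This value is unique, so defining $r$ requires no choice.

Now suppose $\tau(h)=0$. The cocycle identity gives
$$r_n(hgh^{-1})=c(hg^{-n}h^{-1},h)\;c(hg^{-n},g^{2n})\;c(hg^n,h^{-1}).$$
For large $n$, the outer factors are $1$ by (ii). The middle factor is $h\,r_n(g)$ by (i), because $\mu(g^{-n})=1$ and $\mu(g^n)=0$. Thus $r(hgh^{-1})=h\,r(g)$.

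In general, take homomorphisms $i:K\to F(B)$ and $p:F(B)\to K$ with $p\circ i=\mathrm{id}$. Construct $r'$ for $F(B)$ and $\tau\circ p$, and put $r(g)=p(r'(i(g)))$. ∎

**Proof of Theorem B.** The implications (2)⇒(3)⇒(4) are immediate.

*(1)⇒(2).* The group $H^+$ is the stabilizer of the coset $v_0=H$ when $t$ acts trivially on $V$. A normalized transversal $s$ for $H$ is also one for $H^+$.

Apply formula (2) of Section 2 to both groups. Since $s$ takes values in $F(A)$, the labels $\ell(v,t)$ are unconstrained. Therefore
$$\operatorname{Hom}(H^+,L)\cong\operatorname{Hom}(H,L)\times L^V.$$
The map $w\mapsto(w(v_0)^{-1}w,\ w(v_0))$ is a bijection $L^V\cong L^V_*\times L$. Formula (1) now gives
$$\operatorname{Hom}(H^+,L)\cong\operatorname{Hom}(H,L)\times L^V_*\times L\cong L^{V\times A}\times L,$$
naturally in $L$. Hence $H^+\cong F((V\times A)+1)$.

*(4)⇒(1).* Apply Lemma 5 to $K=H^+$, with $\tau$ the exponent sum of $t$. For $g\in F(A)$ we have $gtg^{-1}\in H^+$ and $\tau(gtg^{-1})=1$. Define
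$$\sigma(g)=\rho\big(r(gtg^{-1})\big)^{-1}\,g.$$
Since $\rho(H^+)=H$, we have $\sigma(g)\in Hg$.

If $h\in H$, then $h\in H^+$, $\tau(h)=0$ and $\rho(h)=h$. Consequently
$$\sigma(hg)=\rho\big(h\,r(gtg^{-1})\big)^{-1}hg=\sigma(g).$$
So $\sigma$ descends to the set of cosets, where it is a transversal. ∎

## 5. Proof of Theorem C

For a proposition $P$, let $2/P$ be the quotient of $\{0,1\}$ in which the two points are equal exactly when $P$ holds.

**Lemma 6.** If the subgroup $G=\{n\in\mathbb Z\mid n\text{ is even or }P\}$ is free, or free abelian, then $P\vee\neg P$.

*Proof.* Write $2=\pm b_1\pm\dots\pm b_k$ with the $b_i$ basis elements. Necessarily $k\ge1$. If $b_1$ is odd, then $P$ holds.

Suppose $b_1$ is even. Let $f:G\to\mathbb Z$ send every basis element to $1$. If $P$ held, then $b_1/2\in G$ and $1=2f(b_1/2)$, which is impossible. So $\neg P$. ∎

The coset set of $G$ is $2/P$, a quotient of a finite set. So "finite index" in Theorem A cannot constructively be weakened to "finitely enumerable index".

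**Lemma 7.** $\mathsf{NS}_{\mathbb N}$ implies $\mathsf{LEM}$.

*Proof.* Let $A=2/P$, with points $a_0,a_1$. Let $H$ be the kernel of the homomorphism $F(A)\to\mathbb Z$ sending every generator to $1$. Its coset set is $\mathbb Z\cong\mathbb N$, so $H$ has a basis $B$. Represent $a_0a_1^{-1}\in H$ by a word in $B$.

Suppose the word is empty. Then $a_0=a_1$ in $F(A)$. The assignment $a_i\mapsto i$ defines a homomorphism
$$F(A)\to\mathbb Z/\{n\mid n=0\text{ or }P\}.$$
So $0=1$ in this quotient, and $P$ holds.

Suppose the word is nonempty. Then $B$ is inhabited, so $H$ maps onto $\mathbb Z$. But $P$ would make $A$ a singleton and $H$ trivial. So $\neg P$. ∎

This $H$ has the transversal $n\mapsto a_0^n$. Thus the extra generator in Theorem B cannot constructively be omitted.

The next lemma uses the "first letter" argument of Blass [2]. For a surjection $p:Y\to X$, and assuming $\mathsf{LEM}$, let $F(Y)$ act on $X+\{v_0\}$ with each $y$ transposing $v_0$ and $p(y)$. This action is transitive. Let $H_p$ be the stabilizer of $v_0$.

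**Lemma 8.** Assume $\mathsf{LEM}$. If $H_p^+$ is free, then $p$ has a section.

*Proof.* By Theorem B, $H_p$ has a transversal $s$. For $x\in X$, the reduced word $s(x)$ carries $v_0$ to $x$. Every generator outside $p^{-1}(x)$ fixes $x$, so the word involves a generator in $p^{-1}(x)$. Send $x$ to the first such generator. ∎

**Proof of C(1).** Assume $\mathsf{AC}_V$. Let $H\le F(A)$ have index $V$, and identify its coset set with $V$. Let $d(v)$ be the least length of a word carrying $v$ to $v_0$. For each $v\ne v_0$ there is a signed letter $x$ with $d(vx)<d(v)$. Choose one for each such $v$ by $\mathsf{AC}_V$. Lemma 2 shows that $H$ is free.

Conversely, assume $\mathsf{NS}_V$, and let $(Y_v)_{v\in V}$ be a family of inhabited sets. Take $v_0\in V$ and put $X=V\setminus\{v_0\}$. Let $p:\coprod_{x\in X}Y_x\to X$ be the projection. Then $H_p^+$ has index $V$, so it is free. By Lemma 8, $p$ has a section. Together with one element of $Y_{v_0}$, this gives a choice function. ∎

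**Proof of C(2) and C(4).** Part (2) follows from Lemma 7 and part (1). In part (4), both sides imply $\mathsf{LEM}$. Apply part (1) to every inhabited $V$, noting that $\mathsf{AC}_\emptyset$ is trivial. ∎

**Proof of C(3).** Write $\mathsf{Sel}(Y)$ for the statement that every surjection from $Y$ onto a set has a section.

*Both conditions imply $\mathsf{LEM}$.* Since $A$ is inhabited, $\mathbb Z$ is a retract of $F(A)$. So Lemma 6 applies if every subgroup of $F(A)$ is free.

For the other condition we use Diaconescu's argument [3]. Map $A^*$ onto $\{0,1\}$ by testing whether a list is empty, and then map onto $2/P$. A section of the composite gives an injection $2/P\to\{0,1\}$, which decides $P$.

We may therefore assume $\mathsf{LEM}$. Then $\mathsf{Sel}$ passes to subsets $Y'\subseteq Y$: extend a surjection $Y'\to X$ by the identity to a surjection $Y\to X+(Y\setminus Y')$.

*Suppose $\mathsf{Sel}(A^*)$ holds.* The set of words in signed letters injects into $A^*$. If $A$ is a singleton, both sets are countably infinite. Otherwise take distinct $a,b\in A$, and encode $x$ by $xa$ and $x^{-1}$ by $xb$.

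Let $H\le F(A)$ have coset set $V$. Let $W$ be the set of words $w$ that have least length among the words carrying $v_0w^{-1}$ to $v_0$. The map $W\to V$ given by $w\mapsto v_0w^{-1}$ is surjective, so it has a section $v\mapsto w_v$.

Let $d(v)$ be the length of $w_v$. For $v\ne v_0$, let $x_v$ be its first letter. Then $d(vx_v)<d(v)$, and $H$ is free by Lemma 2.

*Suppose every subgroup of $F(A)$ is free.* If $A$ has at most two elements, then $A^*$ is countable. In that case $\mathsf{Sel}(A^*)$ follows by taking least preimages.

Otherwise take distinct $a,b,c\in A$ and put $A'=A\setminus\{a\}$. The trivial subgroup of $F(A')$ has a transversal. Apply Theorem B to it, with $a$ in the role of $t$. This shows that $F(A)$ has a subgroup isomorphic to
$$F\big((F(A')\times A')+1\big).$$

Replacing $a$ by $cc$, and each $x\ne a$ by $bx$, injects $A^*$ into the positive words of $F(A')$. Hence $A^*+1$ injects into $(F(A')\times A')+1$, and $F(A^*+\{t\})$ embeds in $F(A)$.

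Thus every subgroup of $F(A^*+\{t\})$ is free. In particular, $H_p^+$ is free for every surjection $p:A^*\to X$. Lemma 8 gives $\mathsf{Sel}(A^*)$. ∎

## 6. Proof of Theorem D

Under $\mathsf{AC}$, every submodule of a free module over a principal ideal domain is free [6, Theorem IV.6.1]. The usual proof also applies in HoTT, where $\mathsf{AC}$ gives excluded middle and the well-ordering theorem [13, §§10.1, 10.4]. We prove the converses.

**Proof of D(1).** Suppose that every subgroup of a free abelian group is free abelian. Lemma 6 gives $\mathsf{LEM}$. It suffices to construct a choice function on the nonempty subsets of an arbitrary set $Y$.

Let $I$ be the set of pairs $(S,n)$ with $\emptyset\ne S\subseteq Y$ and $n\ge2$. Let $M$ be the free abelian group on symbols $e_{i,y}$, where $i=(S,n)\in I$ and $y\in S$. For $i\in I$, let $\varepsilon_i:M\to\mathbb Z$ add up the coefficients of the symbols $e_{i,y}$. Put
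$$H=\{z\in M\mid \varepsilon_{(S,n)}(z)\equiv0\pmod n\ \text{ for all }(S,n)\in I\}.$$
By hypothesis, $H$ has a basis $B$.

Fix $i=(S,n)$. For $y,y'\in S$, both $ne_{i,y}$ and $e_{i,y}-e_{i,y'}$ belong to $H$. Therefore
$$C_i=ne_{i,y}+nH$$
is a coset of $nH$ in $H$ that does not depend on $y$.

Exactly one element $h_i\in C_i$ has all its $B$-coordinates in $\{0,\dots,n-1\}$. For any $y\in S$ it has the form $n(e_{i,y}+h)$ with $h\in H$. So $z_i=h_i/n$ is a well-defined element of $M$, and $\varepsilon_i(z_i)\equiv1\pmod n$.

Let $f_{S,n}(y)$ be the coefficient of $e_{i,y}$ in $z_i$. From $B$ alone we have defined, for all $(S,n)\in I$, finitely supported functions $f_{S,n}:S\to\mathbb Z$ with
$$\sum_{y\in S}f_{S,n}(y)\equiv1\pmod n.\tag{4}$$

Suppose $T\subseteq Y$ is finite with $n\ge2$ elements. A constant function on $T$ has sum divisible by $n$, so $f_{T,n}$ is not constant by (4). Hence the set $T'$ on which $f_{T,n}$ attains its maximum is a nonempty proper subset of $T$.

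Given a nonempty $S\subseteq Y$, start with the support of $f_{S,2}$. It is finite, and it is nonempty by (4). Apply $T\mapsto T'$ until a singleton remains, and assign its element to $S$. This defines the required choice function. ∎

**Proof of D(2).** Suppose that every submodule of a free $\Lambda$-module is free. Fix a nonzero nonunit $\pi\in\Lambda$, and let $p:Y\to X$ be a surjection.

Let $M$ be the free $\Lambda$-module with basis $(e_y)_{y\in Y}$. Let $\varepsilon_x:M\to\Lambda$ add up the coefficients over $p^{-1}(x)$. Take a basis $B$ of
$$H=\{z\in M\mid\varepsilon_x(z)\in\pi\Lambda\text{ for all }x\in X\}.$$

As before, the class of $\pi e_y$ in $H/\pi H$ depends only on $x=p(y)$. The same is therefore true of the finite set $B_x$ of basis elements whose coefficient in $\pi e_y$ is not divisible by $\pi$. Let $S_x$ be the finite set of points of $p^{-1}(x)$ that occur in the support of some element of $B_x$.

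We claim that $S_x$ is nonempty. For $y\in p^{-1}(x)$, write
$$\pi e_y=\sum_{b\in B_x}\lambda_b\,b+\pi h,\qquad h\in H.$$
If $S_x$ were empty, applying $\varepsilon_x$ would give $\pi=\pi\,\varepsilon_x(h)\in\pi^2\Lambda$. Since $\Lambda$ is a domain, $\pi$ would be a unit, a contradiction.

We have selected a nonempty finite subset of every fibre of an arbitrary surjection. This is the axiom of multiple choice, which implies $\mathsf{AC}$ in ZF [7, Theorem 9.1]. ∎
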